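# Effective Hamiltonian with arbitrary pairing at full strength in driven optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological superfluids need momentum-dependent pairing, but an $s$-wave resonance in an optical lattice pairs atoms almost entirely on one site. Suppressing this term by periodic driving leaves only a weak off-site remainder of fixed symmetry. We show that a drive can instead convert the on-site coupling into any other pairing, and we determine exactly how much can be obtained. For a coupling that is weak compared with the bare hopping, a singlet, triplet or mixed gap matrix of any range can be engineered if and only if its norm does not exceed the on-site value. The band Hamiltonian can be prescribed independently. Uniform drives reach this limit for all real mixtures of on-site, extended $s$-wave and $d_{x^2-y^2}$ pairing. We obtain chiral superfluids with any pair winding number, and a single-layer superfluid with a Majorana zero mode at each corner. Neither needs spin-orbit coupling in the band.

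## I. Introduction

Majorana zero modes (MZMs) are of interest as building blocks for protected quantum information [1]. Where they appear depends on the momentum structure of the pairing. Chiral pairing produces edge modes [2], sign-changing $s$-wave pairing with spin-orbit coupling (SOC) produces helical ones [3], and $p+id$ pairing confines them to corners [4].

In ultracold Fermi gases the readily available interaction is $s$-wave, and several proposals reshape it. A shaken lattice can induce chiral $d$-wave pairing [5], and a spin-dependent lattice can induce $p$-wave pairing [6]. Superlattices and Bose-Fermi mixtures have been proposed for corner MZMs [7]. Recently, a driven Lieb lattice was shown to generate a bond attraction with a $d$-wave channel [8]. Each construction is tailored to particular pairing channels.

The closest work is that of Wu, Guo, Zheng and Zou [9]. They drive a lattice two-channel model that has an on-site atom-molecule coupling $U_0$ and a small off-site coupling $U_1$. In units of $U_0$, their gap function is

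$$M(\mathbf k)=\eta+\frac{2U_1}{U_0}(\cos k_x+\cos k_y),\tag{1}$$

with a tunable Bessel factor $\eta$. The off-site part keeps the symmetry and size set by the Wannier overlap, $U_1/U_0=0.064$ in their examples. The hopping is reduced by the same factor $\eta$.

More general methods leave the attainable strength open. Local phase pulses tune existing couplings but do not create new bonds [10]. Universality theorems [11] show that very general dynamics can be synthesized, but they do not say how much of a given pairing amplitude survives.

Here we answer that question. We let the atoms hop during the driving cycle, so that the on-site coupling acts on pairs with a controlled shape. The attainable gap matrices are then exactly those with $\|M(\mathbf k)\|\le1$, even when $U_1=0$. To our knowledge this characterization and the protocols below are new.

The tools are borrowed. Average Hamiltonians are commonly studied as convex hulls [12], and one-body pulses have been proposed to map bond pairs onto sites for measurement [13]. Our proofs adapt the Russo-Dye theorem [14] and the triangle-wave formula behind Bernstein's inequality [15].

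Section II states the theorems and the protocols. Section III applies them to edge and corner MZMs, Sec. IV discusses experimental requirements, and Sec. V concludes. The longer proofs are in the appendices.

## II. Model Hamiltonian

We take the two-channel model on a square lattice, with $\hbar$ and the lattice constant set to one:

$$H(t)=c^\dagger[h_0+V(t)]c+H_B+\nu(t)N_B+U_0(P+P^\dagger),\qquad P=\sum_j b_j^\dagger c_{j\uparrow}c_{j\downarrow}.\tag{2}$$

Here $c$ is the column of fermion operators $c_{j\sigma}$, and $h_0=-2J(\cos k_x+\cos k_y)$. Functions of $\mathbf k$ also denote the corresponding hopping matrices, truncated when the sample is a rectangle. The molecules $b_j$ have number $N_B$, and $H_B$ contains their hopping $J_B$ and a static detuning. We set $U_1=0$ and $U_0>0$.

The drive has period $T$. It shifts the molecular phase by $\phi(t)=\int_0^t\nu\,dt'$, with $\phi(T)\in2\pi\mathbb Z$. The on-site term $V(t)$ acts only on the atoms, through short kicks of three kinds:

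- (a) uniform forces, $e^{i(\mathbf A\cdot\mathbf j)\sigma_\beta}$ with $\beta=0,x,y,z$;
- (b) uniform spin rotations and phases;
- (c) one standing wave, $e^{i\gamma\cos(\mathbf Q\cdot\mathbf j+\chi)}$, with $Q_x,Q_y,2\pi$ rationally independent.

Only Theorem 1 uses (c).

Write the one-particle propagator of $h_0+V(t)$ in Floquet form, $W(t)e^{-ih_{\rm eff}t}W(0)^\dagger$, with $W$ periodic. The hopping is thus treated exactly. In the frame defined by $W$ and $\phi$,

$$\tilde H(t)=c^\dagger h_{\rm eff}c+H_B+U_0\big(e^{i\phi}P[W]+{\rm H.c.}\big),\qquad P[W]=\tfrac12\sum_j b_j^\dagger (Wc)_j^T\Sigma\,(Wc)_j,\tag{3}$$

where $\Sigma=i\sigma_y$. The effective Hamiltonian is the time average $H_{\rm eff}=\langle\tilde H\rangle$.

For a uniform condensate $b_j\to B$, its pairing term is $\frac12U_0B^*c^T\Sigma Mc+{\rm H.c.}$, with the gap matrix

$$M=\big\langle e^{i\phi}\,W^\sharp W\big\rangle,\qquad X^\sharp\equiv\Sigma^{-1}X^T\Sigma .\tag{4}$$

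The transpose acts on both site and spin. The map $\sharp$ is an involution that reverses products and commutes with $\dagger$. The identity $M^\sharp=M$ expresses Fermi statistics. For translation-invariant $M$ it means $M=\psi(\mathbf k)+\mathbf d(\mathbf k)\cdot\boldsymbol\sigma$, with an even singlet part $\psi$ and an odd triplet part $\mathbf d$.

The averaging is controlled at the many-body level. Let $\Lambda$ be the largest local energy scale in Eq. (3), and cap the molecular occupation per site at any finite value. Appendix C shows that every even local observable obeys

$$\|O(t)-O_{\rm eff}(t)\|\le C\,\Lambda T\,(1+\Lambda t)^5,\qquad t\in T\mathbb N,\tag{5}$$

where the two evolutions are generated by $\tilde H$ and $H_{\rm eff}$. The constant depends on $O$, the cap and the spatial range of $W$, but not on the system size. When $W(0)=1$, the rotating and laboratory frames agree at these times.

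Our main result identifies all attainable gap matrices on the infinite lattice.

**Theorem 1.** *(i) Every one-body drive gives $\|M\|\le1$.*

*(ii) Let $M_*(\mathbf k)$ and $h_*(\mathbf k)$ be continuous $2\times2$ matrix functions with $M_*^\sharp=M_*$, $\|M_*(\mathbf k)\|\le1$ and $h_*^\dagger=h_*$. For each $\epsilon>0$ there is a period $T$ such that, for all sufficiently small $U_0$, some sequence of kicks (a)–(c) gives $W(0)=1$ and*

$$\|M-M_*\|\le\epsilon,\qquad\|h_{\rm eff}-U_0h_*\|\le\epsilon U_0 .$$

Part (i) holds because Eq. (4) is an average of unitaries. Part (ii) is proved in Appendix A. The period does not depend on $U_0$, so the error (5) vanishes at fixed $\Lambda t$ as $U_0$ and the scales in $H_B$ go to zero together.

Higher Floquet orders cannot produce a larger gap. For a periodic classical molecular field of modulus at most $|B|$, the pairing block of the Bogoliubov-de Gennes (BdG) Hamiltonian has norm at most $U_0|B|$. Switching it on moves the quasienergy spectrum by at most that amount. A driven gas with a Fermi surface therefore acquires a gap of at most $U_0|B|$ at any frequency.

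For nearest-neighbor pairing, uniform drives suffice and the period is explicit. Kicks (a) with $\beta=x,y,z$ have unit determinant on each site, so they leave $P$ unchanged. They turn the hopping into $-2J\sum_l\cos(k_l+A_l\sigma_\beta)$, where $l=x,y$. Alternating $\mathbf A$ with a short step $t_0$, as in gradient schemes for SOC [16], gives

$$h(t)=-2J\sum_{l}\big[\zeta_l(t)\cos k_l+\zeta_l'(t)\sin k_l\,\sigma_\beta\big],\qquad \zeta_l^2+\zeta_l'^2\le1 .\tag{6}$$

The errors vanish as $t_0\to0$, and we take Eq. (6) as the control for the uniform protocols.

Let $K$ be any of the eight matrices $\cos k_l$ and $\sin k_l\,\sigma_\beta$. Each satisfies $K=K^\dagger=K^\sharp$ and $\|K\|\le1$. Define $\mathcal L_K$ by $P[e^{iaK/2}]=e^{ia\mathcal L_K}P$. It acts on the pair attached to each molecule as the mean of $K$ over the two atoms, so it is Hermitian with spectrum in $[-1,1]$. Moreover, $\mathcal L_KP$ is a pure bond coupling. For $K=\cos k_l$,

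$$\mathcal L_KP=\tfrac14\sum_j\big(b_j^\dagger+b^\dagger_{j+\mathbf e_l}\big)\big(c_{j\uparrow}c_{j+\mathbf e_l\downarrow}-c_{j\downarrow}c_{j+\mathbf e_l\uparrow}\big),\tag{7}$$

which is the singlet off-site coupling behind Eq. (1).

**Theorem 2.** *Choose $p\ge1$ such matrices $K_\alpha$ and complex numbers $f_0,\dots,f_p$ with $\sum_{\alpha=0}^p|f_\alpha|\le1-2\lambda$, where $0<\lambda<1/2$. Let $0<\epsilon<1$. For every period*

$$T\ge\frac{2p}{\lambda^2J}\ln\frac4\epsilon\tag{8}$$

*the controls (6) and $\phi(t)$ can produce $W(0)=1$, $h_{\rm eff}=0$ and*

$$\big\langle e^{i\phi}P[W]\big\rangle=f_0P+\sum_{\alpha=1}^pf_\alpha\,G(\mathcal L_{K_\alpha})P,\qquad \max_{|u|\le1}|G(u)-u|\le\epsilon.\tag{9}$$

*In particular $\|M-f_0-\sum_\alpha f_\alpha K_\alpha\|\le\epsilon$, with periodic or open boundaries.*

The proof is in Appendix B. Equation (9) is an operator identity, valid for all molecular momenta. To restore a band, append free hopping for a time $J_{\rm eff}T/J$. This gives $h_{\rm eff}=-2J_{\rm eff}(\cos k_x+\cos k_y)$ and changes $M$ only by $O(J_{\rm eff}T)$.

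For real coefficients,

$$\max_{\mathbf k}|f_0+f_x\cos k_x+f_y\cos k_y|=|f_0|+|f_x|+|f_y|.$$

Theorem 2 therefore fills the entire region that Theorem 1 allows for this family. The effective $U_1$ can approach $U_0/4$, with an independent sign on each axis, and this value is optimal.

Much of the strength is already available at a single frequency. Take $Z=z(\cos k_x-\cos k_y)$ or $Z=z(\sin k_x+i\sin k_y)\sigma_z$ with $z>0$, and set

$$h(t)=-2J_{\rm eff}(\cos k_x+\cos k_y)-\frac\omega2{\rm Re}\,(Ze^{i\omega t}),\qquad \nu=-n\omega ,\tag{10}$$

where $n\ge1$ is an integer. This is allowed by Eq. (6) if $J_{\rm eff}+z\omega/4\le J$. In the bulk all terms commute, so $W=\exp[\frac i2{\rm Im}(Ze^{i\omega t})]=W^\sharp$. The Jacobi-Anger expansion then gives exactly

$$M=\mathcal J_n(|Z|)\,(Z/|Z|)^n .\tag{11}$$

For the first choice of $Z$, with $n=1$, $z=0.92$ and $\omega=4J$, this is a $d_{x^2-y^2}$ gap function with peak value $0.58$. The off-site part of Eq. (1) peaks at $0.26$.

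A period of order $1/J$ or longer is unavoidable. Consider any on-site drive with $W(0)=1$, and let $v=\|[j_l,h_{\rm eff}]\|$. The drive commutes with the position $j_l$, while $\|[j_l,h_0]\|\le2J$. Integrating $\dot W=-i(h_0+V)W+iWh_{\rm eff}$ from either end of the period gives $\|[j_l,W(t)]\|\le(2J+v)\min(t,T-t)$. For translation-invariant $M$, Eq. (4) then yields

$$\|\partial M/\partial k_l\|\le(J+v/2)\,T .\tag{12}$$

A gap function that rises from a node to order one thus needs $JT\gtrsim1$. Since averaging needs $U_0T\ll1$, the condition $U_0\ll J$ cannot be avoided in this regime.

## III. Applications

We treat the molecules in mean-field theory at zero temperature. In the basis $(c,\Sigma^Tc^{\dagger T})$, a uniform condensate $B>0$ gives

$$\mathcal H=\begin{pmatrix}\xi_{\mathbf k}&U_0BM^\dagger\\U_0BM&-\xi_{\mathbf k}\end{pmatrix},\qquad \xi_{\mathbf k}=-2J_{\rm eff}(\cos k_x+\cos k_y)-\mu .\tag{13}$$

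In both examples below, $M^\dagger M=MM^\dagger=m_{\mathbf k}$ is a scalar. The excitation energy is $E_{\mathbf k}=(\xi_{\mathbf k}^2+U_0^2B^2m_{\mathbf k})^{1/2}$. One condensate multiplies the whole gap matrix, so the drive fixes the relative weights and phases of its components.

**Proposition 3.** *Take the coupling (15) or (16), in the range of $\mu$ given there, on a large torus of $N$ sites. Let a molecule at rest lie an energy $\delta>0$ above $2\mu$. Then*

$$\delta=\frac{U_0^2}{N}\sum_{\mathbf k}\frac{m_{\mathbf k}}{2E_{\mathbf k}}\tag{14}$$

*has exactly one solution $B>0$. There is a constant $C_0$, depending only on the parameters of $M$, with the following property. If $J_B>C_0U_0^2N^{-1}\sum_{\mathbf k}E_{\mathbf k}^{-1}$, this solution is the unique minimizer of the mean-field energy among all configurations $\{B_j\}$, up to a global phase.*

The proof is in Appendix D. It excludes competing nonuniform condensates.

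### A. Edge MZM

The second choice of $Z$ in Eq. (11) gives

$$M=\mathcal J_n(|Z|)\,e^{in\theta_{\mathbf k}}\sigma_z^n,\qquad |Z|e^{i\theta_{\mathbf k}}=z(\sin k_x+i\sin k_y).\tag{15}$$

The molecule exchanges $n$ quanta with a circular drive, and the pair acquires winding number $n$. The pairing is triplet for odd $n$ and singlet for even $n$. Changing the static detuning thus selects $p+ip$, $d+id$, $f+if$, and so on.

Let $-4J_{\rm eff}<\mu<0$, and choose $z$ so that $|Z|$ stays below the first positive zero of $\mathcal J_n$ on the Fermi line. Then $E_{\mathbf k}>0$ everywhere. The Fermi line encloses $\mathbf k=0$ and no other zero of $\sin k_x+i\sin k_y$, so $\theta_{\mathbf k}$ winds once along it.

Equation (13) splits into the two blocks $\sigma_z=\pm1$. The Chern number of each block equals, up to a common sign, the winding of its pairing along the Fermi line, which is $n$. Each edge therefore carries $2n$ chiral Majorana branches [2].

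For a small Fermi pocket, we can place $zk_F$ at the first maximum of $\mathcal J_n$. The pairing amplitude on the Fermi line then approaches $0.58$, $0.49$ and $0.43$ times the ceiling $U_0B$ for $n=1,2,3$.

### B. Corner MZM

Theorem 2 with $p=4$ produces, to any accuracy,

$$M=f_p(\sin k_x\,\sigma_x+\sin k_y\,\sigma_y)+if_d(\cos k_x-\cos k_y),\qquad f_p,f_d>0,\quad f_p+f_d<\tfrac12 .\tag{16}$$

This is the $p+id$ pairing of Ref. [4]. It is realized here in one layer with a spin-independent band, whereas the corner scheme of Ref. [9] uses two layers, SOC and laser-assisted hopping. We verify the corner modes for all $|\mu|<4J_{\rm eff}$ by the index method of Ref. [17]. The condensate is taken to be uniform up to the boundary.

Put $\Delta_{p,d}=U_0Bf_{p,d}$, $\tilde\mu=\mu/4J_{\rm eff}$ and $g^2=4J_{\rm eff}^2+\Delta_d^2$. With Pauli matrices $\tau$ in particle-hole space, $\mathcal H=\mathcal H_x+\mathcal H_y$, where

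$$\mathcal H_l=\Delta_p\sin k_l\,\Gamma_l+g(\cos k_l+\tilde\mu)\Gamma_l',\qquad\Gamma_l=\sigma_l\tau_x,\qquad g\Gamma'_{x,y}=-2J_{\rm eff}\tau_z\pm\Delta_d\tau_y .\tag{17}$$

Write $\Gamma_y'=\cos\vartheta\,\Gamma_x'+\sin\vartheta\,\Gamma_\perp$, where $\Gamma_\perp$ is a unit combination of $\tau_y$ and $\tau_z$ that anticommutes with $\Gamma'_x$. Then $|\sin\vartheta|=4J_{\rm eff}\Delta_d/g^2\neq0$.

On the half-plane $j_x\ge0$, the $\Gamma_y$ and $\Gamma_\perp$ terms anticommute with each other and with the rest of $\mathcal H$. Hence

$$\mathcal H^2\ge\Delta_p^2\sin^2k_y+g^2\sin^2\vartheta\,(\cos k_y+\tilde\mu)^2>0\qquad(|\tilde\mu|<1).\tag{18}$$

The same holds on the half-plane $j_y\ge0$.

The Douglas-Howe theorem [18] states that a quarter-plane Toeplitz operator with continuous matrix symbol is Fredholm exactly when both half-plane operators are invertible. So $\mathcal H$ is Fredholm on the quarter plane. It anticommutes with $\sigma_z\tau_x$. The difference between the numbers of zero modes of the two chiralities is therefore constant on the connected region $J_{\rm eff},\Delta_p,\Delta_d>0$, $|\tilde\mu|<1$.

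We evaluate this index at $\tilde\mu=0$, $\Delta_d=2J_{\rm eff}$, $\Delta_p=g$, which is the dimerized point of the quadrupole model [19]. There all four matrices $\Gamma_l,\Gamma_l'$ anticommute, and

$$\mathcal H^2=\mathcal H_x^2+\mathcal H_y^2,\qquad\mathcal H_l^2=g^2(1-\delta_{j_l,0}\mathsf P_l),\qquad \mathsf P_l=\tfrac12(1-i\Gamma_l'\Gamma_l).$$

The projectors $\mathsf P_x$ and $\mathsf P_y$ commute, and their product has rank one. There is exactly one zero mode, so the index is $\pm1$.

Throughout the region, a corner therefore binds an odd number of MZMs. Particle-hole symmetry preserves this parity under all perturbations that are small enough in norm, including the errors of the protocol.

## IV. Experimental implementation

The singlet protocols need only hopping of adjustable size and sign, which lattice shaking provides [20]. Triplet pairing also needs a spin-dependent force, as used to engineer state-dependent bands [21]. The phase $\phi(t)$ can be set by modulating the magnetic field [22] or through the phase of a field that couples atoms to molecules. As in Ref. [9], we assume that the atomic drive does not act on the molecules.

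The required hierarchy is

$$U_0,\ J_{\rm eff},\ J_B,\ \delta\ \ll\ 2\pi/T\ \lesssim\ 4J\ \ll\ 1/t_0\ \ll\ \text{band gap}.$$

It favors a radio-frequency or optical atom-molecule coupling, whose strength can be reduced at will. The single-frequency drive (10) is the simplest starting point. The sequences of Theorem 1 establish the limit, but we have not optimized their length.

Our strength comparisons are made at equal $U_0$. They do not cover the value $U_0=5J$ used in Ref. [9], and we do not claim a higher absolute critical temperature. A native coupling $U_1$ would change $M$ by at most $4|U_1/U_0|$ in norm. Background scattering, molecular loss and higher bands lie outside the model.

## V. Conclusion

Periodic driving can turn a weak on-site atom-molecule coupling into any pairing allowed by Fermi statistics. The only restriction on the time-averaged gap matrix is $\|M(\mathbf k)\|\le1$, and the band can be chosen separately. Uniform drives attain this bound for real nearest-neighbor singlet pairing, with a period logarithmic in the shape error. At the mean-field level, the same controls yield chiral superfluids of any winding number and corner MZMs in a single layer.

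## Appendix A: Proof of Theorem 1(ii)

**Step 1: available unitaries.** We work in the Banach algebra of one-particle matrices with norm

$$\|X\|_{\rm loc}=\sum_{\mathbf r}e^{|\mathbf r|}\sup_j\|X_{j,j+\mathbf r}\|,$$

which dominates the operator norm. A *sequence* is a finite product of kicks and free evolutions. The checkerboard kick $\Xi=e^{i\pi(j_x+j_y)}$ satisfies $\Xi h_0\Xi=-h_0$. Every sequence can therefore be undone exactly by another of equal duration.

Let $\mathfrak g$ be the set of Hermitian $X$ for which there are sequences $F_X(s)=1-isX+o(s)$ as $s\downarrow0$. We require their duration to tend to zero, and the number and size of their kicks to stay bounded. Concatenation, rescaling of $s$ and inversion show that $\mathfrak g$ is a real vector space.

For invertible $F_1,F_2$,

$$F_1F_2F_1^{-1}F_2^{-1}=1+[F_1-1,F_2-1]F_1^{-1}F_2^{-1}.$$

Taking $F_1=F_X(\sqrt s)$ and $F_2=F_Y(\sqrt s)$ shows that $-i[X,Y]\in\mathfrak g$. The complex span $\mathfrak g_{\mathbb C}$ is thus a Lie algebra, and its Hermitian elements are those of $\mathfrak g$.

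Let $S_{\mathbf r}=e^{i\mathbf k\cdot\mathbf r}$ and $D=e^{i\mathbf Q\cdot\mathbf j}$. Kicks (b) and (c) put all $\sigma_\beta$ and $D^{\pm1}$ in $\mathfrak g_{\mathbb C}$. Conjugating $h_0$ by kicks (a) gives

$$-J\sum_l\big(e^{i(A_l+A_l'\sigma_\beta)}S_{\mathbf e_l}+{\rm H.c.}\big).$$

Varying $A_l$ and $A_l'$ shows that $S_{\mathbf e}\sigma_\beta\in\mathfrak g_{\mathbb C}$ for every unit step $\mathbf e$ and $\beta=0,x,y,z$.

From $S_{\mathbf r}D=e^{i\mathbf Q\cdot\mathbf r}DS_{\mathbf r}$ we obtain

$$\begin{aligned}
[S_{\mathbf e}\sigma_\beta,D]&=(e^{i\mathbf Q\cdot\mathbf e}-1)\,DS_{\mathbf e}\sigma_\beta,\\
[S_{\mathbf e},DS_{\mathbf r}\sigma_\beta]&=(e^{i\mathbf Q\cdot\mathbf e}-1)\,DS_{\mathbf r+\mathbf e}\sigma_\beta,\\
[DS_{\mathbf r}\sigma_\beta,D^{-1}]&=(e^{-i\mathbf Q\cdot\mathbf r}-1)\,S_{\mathbf r}\sigma_\beta .
\end{aligned}$$

No prefactor vanishes for $\mathbf r\ne0$. Hence $\mathfrak g$ contains every Hermitian trigonometric polynomial $X(\mathbf k)$, and $F_X(1/n)^n\to e^{-iX}$. By Weierstrass approximation, sequences approximate in operator norm every finite product of factors $e^{iX(\mathbf k)}$ with $X$ continuous and Hermitian.

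**Step 2: decomposition of the target.** This step follows the Möbius-map proof of the Russo-Dye theorem [14]. Replace $M_*$ by $M_1=\kappa M_*$, with $\kappa<1$ close to one. For complex $z$ define

$$\Theta_{M_1}(z)=M_1+z\,(1-M_1M_1^\dagger)^{1/2}(1+zM_1^\dagger)^{-1}(1-M_1^\dagger M_1)^{1/2}.$$

This is the characteristic function of the strict contraction $-M_1$, and it is unitary for $|z|=1$ [23]. The map $\sharp$ fixes $M_1$ and $M_1^\dagger$, exchanges the two square roots and reverses their order. So $\Theta^\sharp=\Theta$.

Expanding in $z$ and averaging over the $n_0$th roots of unity $z_m$ gives

$$\Big\|\frac1{n_0}\sum_m\Theta_{M_1}(z_m)-M_1\Big\|\le\frac{\kappa^{n_0-1}}{1-\kappa^{n_0}} ,$$

which tends to zero as $n_0\to\infty$.

We claim that $\Theta_{M_1}(z_m)=Y_m^\sharp Y_m$, with $Y_m$ a finite product of exponentials as in Step 1. The path $\Theta_{sM_1}(z_m)$, $0\le s\le1$, consists of $\sharp$-symmetric unitaries. It starts at the scalar $z_m$, for which the claim is trivial.

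Suppose that $\Theta=Y^\sharp Y$ and that $\Theta'$ is a point on the path with $\|\Theta'-\Theta\|<2$. Then $(Y^\sharp)^{-1}\Theta'Y^{-1}$ is a $\sharp$-symmetric unitary without $-1$ in its spectrum. It equals $e^{iX}$ with $X=X^\dagger=X^\sharp$ continuous, so

$$\Theta'=(e^{iX/2}Y)^\sharp(e^{iX/2}Y).$$

Finitely many such steps cover the path, which proves the claim.

**Step 3: the cycle.** Set $\phi=0$. For each $m$, run a sequence that approximates $Y_m$, hold it, and undo the sequence. All $n_0$ holding times are equal.

To hold a propagator $Y$, apply $\Xi$ an even number of times at intervals $t_0$. The propagator is then $e^{-ih_0s}Y$ or $\Xi e^{-ih_0s}Y$ with $0\le s\le t_0$. Since $\Xi^\sharp\Xi=1$, the integrand of Eq. (4) stays within $8Jt_0$ of $Y^\sharp Y$.

The time spent outside the holds does not depend on $T$. Choose, in this order, $\kappa$, $n_0$, the approximating sequences, a small $t_0$ and a large $T$. This makes $\|M-M_*\|\le\epsilon/2$, and the one-period propagator is exactly the identity.

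Finally, take a Hermitian trigonometric polynomial $X$ within $\epsilon/2$ of $h_*$, and end the cycle with $F_X(U_0T)$. Its duration vanishes as $U_0\to0$, so it fits into a short reserved interval whose remainder is spent holding the identity. The logarithm of the one-period propagator gives $h_{\rm eff}=U_0X+o(U_0)$ in $\|\cdot\|_{\rm loc}$. The factor $e^{ih_{\rm eff}t}$ in $W$ changes $M$ by $O(U_0T)$. Both claimed bounds follow for small $U_0$, and $\sup_t\|W(t)\|_{\rm loc}$ stays bounded in this limit. ∎

## Appendix B: Proof of Theorem 2

Put $L=1+\lambda$, $R=(2/\lambda)\ln(4/\epsilon)$ and $\rho^2=\lambda/R<1$. The triangle wave of period $4L$ that equals $u$ on $[-L,L]$ has the Fourier series [15]

$${\rm tri}(u)=-\frac{4L}{\pi^2}\sum_{m\ \rm odd}\frac{i^m}{m^2}\,e^{ia_mu},\qquad a_m=\frac{m\pi}{2L},$$

where $m$ takes both signs. The moduli of the coefficients sum to exactly $L$. Smooth this function with a Gaussian of width $\rho$ and truncate the series:

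$$G(u)=\sum_{|a_m|\le R}w_me^{ia_mu},\qquad w_m=-\frac{4L\,i^m}{\pi^2m^2}e^{-\rho^2a_m^2/2},\qquad\sum_m|w_m|\le L .$$

Let $\gamma$ be a standard normal variable. We have $|{\rm tri}(y)-y|\le2(|y|-L)_+$. For $|u|\le1$, the smoothing error is therefore at most

$$2\,\mathbb E(\rho|\gamma|-\lambda)_+\le\frac{4\rho}{\sqrt{2\pi}}\,e^{-\lambda^2/2\rho^2}.$$

The truncation error is at most $Le^{-\rho^2R^2/2}$. Both exponents equal $-\lambda R/2$, so $|G(u)-u|\le4e^{-\lambda R/2}=\epsilon$.

For each $\alpha$ in turn, set $h(t)=\mp2JK_\alpha$. Then $W=e^{iaK_\alpha/2}$ with $\dot a=\pm4J$. Move $a$ along $0\to R\to-R\to0$, which takes a time $R/J$. Use $\phi=0$ while $a$ increases and $\phi=\pi$ while it decreases. Each value of $a$ is passed once in each direction, so the motion contributes exactly zero to Eq. (9).

At each $a_m$ with $|a_m|\le R$, stop once by setting $h=0$. Wait for a time $|f_\alpha w_m|T$ with $\phi=\arg(f_\alpha w_m)$. These stops contribute $f_\alpha G(\mathcal L_{K_\alpha})P$. A stop at $a=0$ of duration $|f_0|T$, with $\phi=\arg f_0$, contributes $f_0P$.

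By Eq. (8), the fraction of the period used is at most

$$(1+\lambda)(1-2\lambda)+\frac{pR}{JT}\le1 .$$

Spend the rest at $a=0$, half with $\phi=0$ and half with $\phi=\pi$. This proves Eq. (9).

Since $W^\sharp W=e^{iaK_\alpha}$, we also have $M=f_0+\sum_\alpha f_\alpha G(K_\alpha)$. The spectral theorem gives the norm bound. Translation invariance was not used. ∎

## Appendix C: Averaging error

Let $\mathcal U(s)$ be the propagator of $\tilde H$, and define

$$\mathcal K(s)=\int_0^s(\tilde H-H_{\rm eff})\,ds',\qquad O_s=e^{iH_{\rm eff}(t-s)}Oe^{-iH_{\rm eff}(t-s)} .$$

Differentiation gives

$$\frac d{ds}\,\mathcal U^\dagger\big(O_s-i[\mathcal K,O_s]\big)\mathcal U=\mathcal U^\dagger\big([\tilde H,[\mathcal K,O_s]]-[\mathcal K,[H_{\rm eff},O_s]]\big)\mathcal U .$$

Because $\mathcal K$ vanishes at multiples of $T$, the left side integrates to $O(t)-O_{\rm eff}(t)$.

Since $\|W\|_{\rm loc}$ is bounded, $\tilde H$ and $H_{\rm eff}$ are sums of even, exponentially decaying terms of local strength $O(\Lambda)$. The local strength of $\mathcal K$ is $O(\Lambda T)$. The Lieb-Robinson bound for even fermionic interactions [24] confines $O_s$ to a radius $r_0=O(1+\Lambda t)$, with exponential tails. Each commutator then costs a factor $O(r_0^2)$, so the right side is $O(\Lambda^2Tr_0^4)$. Integration gives Eq. (5).

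Prethermalization theory [25] gives almost exponentially long times for a dressed Hamiltonian. That theorem is stated for spins, and we do not rely on it.

## Appendix D: Mean-field approach

We prove Proposition 3 by a concavity argument of the type used for on-site pairing in Ref. [26].

The right side of Eq. (14) decreases strictly to zero as $B$ grows. In the thermodynamic limit it diverges as $B\to0$, because $m_{\mathbf k}>0$ on the Fermi line. So a unique solution exists for large $N$. Fix $E_{\mathbf k}$ at this solution.

For a general configuration $B_j=\sum_{\mathbf q}B_{\mathbf q}e^{i\mathbf q\cdot\mathbf j}$, the energy per site is, up to a constant,

$$\mathcal E=\sum_{\mathbf q}(\delta+\epsilon_{\mathbf q})|B_{\mathbf q}|^2-\frac1{4N}{\rm Tr}\,|\mathcal H|,\qquad\epsilon_{\mathbf q}=2J_B\sum_l(1-\cos q_l).$$

The pairing block $\Delta=\Delta^\sharp$ of $\mathcal H$ maps $\mathbf k$ to $\mathbf k-\mathbf q$ with matrix element $U_0B_{\mathbf q}^*M_{\mathbf q}(\mathbf k)$. For Eq. (16), $M_{\mathbf q}(\mathbf k)=\frac12[M(\mathbf k)+M(\mathbf k-\mathbf q)]$. For Eq. (15), $M_{\mathbf q}$ is given by Eq. (11) with $Z$ replaced by $\frac12[Z(\mathbf k)+Z(\mathbf k-\mathbf q)]$.

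The inequality ${\rm Tr}\,(|\mathcal H|-E)E^{-1}(|\mathcal H|-E)\ge0$ gives

$${\rm Tr}\,|\mathcal H|\le\tfrac12{\rm Tr}\,(E+\mathcal H^2E^{-1}),$$

with equality only when $|\mathcal H|=E$. Applying $\sharp$ shows that ${\rm Tr}\,\Delta\Delta^\dagger E^{-1}={\rm Tr}\,\Delta^\dagger\Delta E^{-1}$. Hence

$$\mathcal E\ge\mathcal E_0+\sum_{\mathbf q}\big[\delta+\epsilon_{\mathbf q}-\Pi(\mathbf q)\big]|B_{\mathbf q}|^2,\qquad\Pi(\mathbf q)=\frac{U_0^2}{4N}\sum_{\mathbf k}\frac{{\rm tr}\,M_{\mathbf q}^\dagger M_{\mathbf q}}{E_{\mathbf k}},$$

where $\mathcal E_0$ does not depend on the configuration. Equation (14) reads $\delta=\Pi(0)$, so the uniform solution attains $\mathcal E_0$.

In both cases ${\rm tr}\,M_{\mathbf q}^\dagger M_{\mathbf q}$ is smooth and invariant under $(\mathbf k,\mathbf q)\to(-\mathbf k,-\mathbf q)$. Thus $\Pi$ is even, and Taylor's theorem gives

$$\Pi(\mathbf q)-\Pi(0)\le C_1|\mathbf q|^2\,\frac{U_0^2}{N}\sum_{\mathbf k}E_{\mathbf k}^{-1},$$

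where $C_1$ depends only on the parameters of $M$. In the Brillouin zone, $\epsilon_{\mathbf q}\ge4J_B|\mathbf q|^2/\pi^2$.

With $C_0=\pi^2C_1/4$, the bracket is therefore positive for every $\mathbf q\ne0$, and any minimizer is uniform. The equality condition $|\mathcal H|=E$ then fixes its modulus to be $B$. ∎
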